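\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{noname}{}[section]

\title{\bf\Large Detecting wheels as induced minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed $k$, one can decide in polynomial time whether a graph contains the wheel with $k$ spokes as an induced minor. The exponent of the running time is linear in $k$, which is optimal under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $n$ is the number of vertices of the input graph. A graph $H$ is an \emph{induced minor} of $G$ if a copy of $H$ can be obtained from $G$ by deleting vertices and contracting edges. For $k\geq 3$, the \emph{wheel} $W_k$ consists of a cycle of length $k$ and one more vertex adjacent to all of it. Thus $W_3=K_4$, and the graphs with no induced minor $W_3$ are the series-parallel graphs.

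Detecting a fixed induced minor $H$ can be NP-complete \cite{FKMP}, even when $H$ is a tree \cite{KL} or is subcubic \cite{ABPT}. Polynomial algorithms are known for $K_{2,3}$ \cite{BDD}, for a few infinite families \cite{DDHP} and, since the recent work \cite{EMPT}, for all graphs on at most five vertices. This covers $W_3$ and $W_4$. Detecting a hole together with a vertex that has at least three neighbors in it is NP-complete \cite{DTT}.

Graphs that exclude a large wheel as an induced minor have also received attention. They have balanced separators dominated by a bounded number of vertices \cite{CGKM}. Choi, Hilaire, Milani\v{c} and Wiederrecht \cite{CHMW} bounded their tree-independence number when an induced star $K_{1,d}$ is also excluded, and deduced a polynomial algorithm that detects $W_k$ in $K_{1,d}$-free graphs, for fixed $k$ and $d$. For general input graphs the complexity was, as far as we know, open for every $k\geq 5$. We settle all these cases. Throughout the paper, $f$ is a computable function that may change from one statement to the next.

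\begin{noname} \label{main}
The following task can be carried out.
\begin{itemize}
\item \emph{\bf Input}: A graph $G$ and an integer $k\geq 4$.
\item \emph{\bf Output}:
  \begin{itemize}
  \item An induced minor $W_k$ of $G$, or
  \item The answer that there is none.
  \end{itemize}
\item \emph{\bf Running time}: $f(k)\,n^{O(k)}$.
\end{itemize}
\end{noname}

We show in \ref{lower} that the exponent cannot be lowered to $o(k)$ unless the Exponential Time Hypothesis fails. The proof of \ref{main} also gives a structure theorem.

\begin{noname} \label{structure}
Let $k\geq 4$. A graph with no induced minor $W_k$ has a tree-decomposition of adhesion at most $k^2$ in which every bag either has at most $3k^2$ vertices or meets every induced cycle in at most $k-1$ vertices.
\end{noname}

Our plan resembles Le's algorithm for induced subdivisions of $K_4$ \cite{Le}. Le fixes a few vertices of the subdivision and asks for the rest. He never has to answer this rooted question, because he may stop as soon as he sees \emph{any} induced subdivision of $K_4$, and until then he discards vertices that are irrelevant to the question. The subdivisions that he meets arise typically from a connection between two of the three paths of a theta. Our rooted question asks for a cycle through $k$ given vertices. Here many connections between two paths of a theta give $W_k$, few connections give a small cutset, and behind small cutsets almost all partial solutions are irrelevant.

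We also use the unbreakable tree-decompositions of \cite{CKL}. Reducing a problem to the highly connected parts of a graph is a known technique, see \cite{LRSZ}. The proof of \ref{large bag} is inspired by the fact that a cycle with chords has small treewidth when each chord crosses few others \cite{WT}.

\section{Preliminaries}

We identify a set of vertices with the subgraph that it induces. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. From now on, all \emph{paths} and \emph{cycles} are induced; walks need not be. The interior of a path $P$ is written $P^*$. We fix $k\geq 4$ and put $c=k^2$.

A \emph{bridge} of a cycle $C$ is a component $K$ of $G\setminus C$, and the vertices of $N(K)$ are its \emph{attachments}. A \emph{model} is a pair $(C,K)$ in which $K$ is a bridge of the cycle $C$ with at least $k$ attachments.

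Call $(Y,Z)$ a \emph{seed} if $Y$ and $Z$ are disjoint sets of vertices, $|Y|\leq k=|Z|$, and every vertex of $Z$ has a neighbor in $Y$. A \emph{$(Y,Z)$-rim} is a cycle $C$ such that:
\begin{itemize}
\item $Z\subseteq C$;
\item $Y$ is included in one bridge of $C$.
\end{itemize}
Finding a cycle through given vertices is NP-complete already for two vertices \cite{B}. So, as in \cite{Le}, we allow the algorithm that looks for a rim to return a model that has nothing to do with the seed.

\begin{noname} \label{rooted}
The following task can be carried out.
\begin{itemize}
\item \emph{\bf Input}: A connected graph $G$ and a seed $(Y,Z)$.
\item \emph{\bf Output}:
  \begin{itemize}
  \item A model in $G$, or
  \item The answer that $G$ has no $(Y,Z)$-rim.
  \end{itemize}
\item \emph{\bf Running time}: $f(k)\,n^{O(k)}$.
\end{itemize}
\end{noname}

The next fact is folklore.

\begin{noname} \label{model}
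$W_k$ is an induced minor of $G$ if and only if $G$ has a model.
\end{noname}

\begin{proof}
Given a model $(C,K)$, partition $C$ into $k$ subpaths, each with an attachment of $K$. Contracting these subpaths and $K$, and deleting everything else, gives $W_k$.

Conversely, let $X_0,X_1,\ldots,X_k$ be disjoint connected sets that contract to $W_k$, where $X_0$ becomes the center and $X_1,\ldots,X_k$ are in cyclic order. For $i,j\geq 1$, give a step from $X_i$ to $X_j$ the value $1$, $-1$ or $0$ according as $j$ is $i+1$, $i-1$ or $i$ modulo $k$. Some closed walk in $X_1\cup\cdots\cup X_k$ has nonzero total value; let $C$ be a shortest one. A repeated vertex or a chord would split $C$ into two shorter closed walks whose values add up to that of $C$. Hence $C$ is a cycle. It meets every $X_i$ with $i\geq 1$, since otherwise its value would be zero. For each such $i$, a shortest path from $X_0$ to $C\cap X_i$ inside $X_0\cup X_i$ ends in an attachment of the bridge that includes $X_0$. This bridge therefore has at least $k$ attachments.
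\end{proof}

\begin{proof}[Proof of \ref{main} from \ref{rooted}]
We treat each component of $G$ separately and run Algorithm \ref{rooted} on each of the $n^{O(k)}$ seeds. If some run returns a model, we turn it into an induced minor as in \ref{model}. Otherwise we answer that there is none. To see that this is right, suppose that $(C,K)$ is a model. Let $Z$ consist of $k$ attachments of $K$, and form $Y$ by choosing a neighbor in $K$ of each. Then $C$ is a $(Y,Z)$-rim, so the run on this seed returns a model.
\end{proof}

It remains to prove \ref{rooted}. Section \ref{S:3} provides the tools, and Section \ref{S:4} assembles them.

\section{Gaps and traces} \label{S:3}

We work with two kinds of objects. Gaps serve to find models, and traces serve to store partial solutions.

A bridge $K$ of a cycle $C$ is \emph{proper} if it has two non-adjacent attachments. A \emph{gap} of a proper bridge $K$ is a subpath $A$ of $C$ such that:
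\begin{itemize}
\item $A$ has length at least two;
\item both ends of $A$ are attachments of $K$;
\item no vertex of $A^*$ is an attachment of $K$.
\end{itemize}
We regard $K$ as part of the data of $A$. A proper bridge has at most $|N(K)|$ gaps, and every vertex of $C\setminus N(K)$ is in the interior of one of them. The ends of a gap $A$ are non-adjacent, so $C\setminus A$ is a nonempty path. Join the ends of $A$ by a shortest path with interior in $K$. Together with $A$, this path forms a cycle, which we call $C_A$.

A \emph{zone} is a pair $(D,F)$ of disjoint sets of vertices with $N(D)\subseteq F$. A \emph{trace} in this zone is a set $X\subseteq D\cup F$ such that:
\begin{itemize}
\item every vertex of $X$ has at most two neighbors in $X$;
\item every vertex of $X\cap D$ has exactly two neighbors in $X$;
\item $X\cap D$ includes no cycle.
\end{itemize}
Each component of $X\cap D$ is then a path joined to $X\cap F$ by exactly two edges. Replacing each of these paths by a new edge, possibly a loop, turns $X$ into a multigraph on $X\cap F$, the \emph{skeleton} of $X$. For $U\subseteq D$, let $\lambda(U)$ be the set of pairs of distinct vertices of $F$ that have neighbors in a common component of $U$. The \emph{signature} of $X$ consists of:
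\begin{enumerate}[(i)]
\item the set $X\cap F$ and the skeleton of $X$;
\item the set of vertices of $F$ with a neighbor in $X\cap D$;
\item the sets $\lambda(D\setminus X)$ and $\lambda(D\setminus N[X])$.
\end{enumerate}
The number of signatures in a zone is bounded by a function of $|F|$.

A \emph{tree-decomposition} of $G$ is a tree $T$ with a \emph{bag} $\beta_t\subseteq V(G)$ for each node $t$, such that every edge lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree. Its \emph{adhesion} is the largest size of $\beta_s\cap\beta_t$ over the edges $st$ of $T$. A \emph{separation} is a pair $(V_1,V_2)$ of sets, its \emph{sides}, with union $V(G)$ and no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its \emph{order} is $|V_1\cap V_2|$. A set $\beta$ is \emph{$i$-unbreakable} if every separation of order at most $i$ has a side with at most $i$ vertices of $\beta$. We need the main theorem of Cygan et al.\ \cite{CKL}.

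\begin{noname} \label{decomposition}
The following task can be carried out.
\begin{itemize}
\item \emph{\bf Input}: A connected graph $G$ and a positive integer $c$.
\item \emph{\bf Output}: A tree-decomposition of $G$ of adhesion at most $c$ in which every bag is $i$-unbreakable in $G$ for all $1\leq i\leq c$.
\item \emph{\bf Running time}: $2^{O(c\log c)}n^{O(1)}$.
\end{itemize}
\end{noname}

We first show that every gap gives either a model or a small cutset.

\begin{noname} \label{gap}
Let $A$ be a gap of a proper bridge $K$ of a cycle $C$, and suppose that every bridge of $C_A$ has fewer than $k$ attachments. Then there is a set $S_A\subseteq A$ of size at most $k-1$, containing the ends of $A$, such that:
\begin{enumerate}[\rm(a)]
\item no bridge of $C$ has attachments in both $A\setminus S_A$ and $C\setminus A$;
\item no component of $G\setminus S_A$ meets both $A$ and $C\setminus A$.
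\end{enumerate}
\end{noname}

\begin{proof}
Let $L$ be the bridge of $C_A$ that includes $C\setminus A$, and put $S_A=N(L)\cap A$. This set has size at most $k-1$ and contains the ends of $A$. So $K$ has no attachment in $A\setminus S_A$. Any other bridge of $C$ is disjoint from $C_A$. If it has an attachment in $C\setminus A$, then it is included in $L$, and its attachments in $A$ belong to $S_A$. This proves (a).

No edge joins $A\setminus S_A$ to $C\setminus A$. Hence a shortest path between these two sets in $G\setminus S_A$ would have its interior in a bridge of $C$, contrary to (a). This proves (b).
\end{proof}

The next algorithm is the source of the models that ignore the seed.

\begin{noname} \label{large bag}
The following task can be carried out.
\begin{itemize}
\item \emph{\bf Input}: A graph $G$, a set $\beta$ of more than $3c$ vertices that is $i$-unbreakable for all $1\leq i\leq c$, and a cycle $C$ with at least $k$ vertices in $\beta$.
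\item \emph{\bf Output}: A model in $G$.
\item \emph{\bf Running time}: $n^{O(1)}$.
\end{itemize}
\end{noname}

\begin{proof}
We look for a bridge with at least $k$ attachments in the cycle $C$, and in the cycle $C_A$ for every gap $A$ of every proper bridge of $C$. These are at most $n^2+1$ cycles. Suppose, for a contradiction, that we find none. Then every bridge of $C$ has at most $k-1$ attachments, and \ref{gap} provides a set $S_A$ for every gap $A$.

\begin{enumerate}[(1),leftmargin=*]
\item \emph{If $S\subseteq C$ and $|S|\leq c$, then exactly one component $M(S)$ of $G\setminus S$ has more than $c$ vertices of $\beta$. This component meets $C$. If $S'\subseteq S$, then $M(S)\subseteq M(S')$.}

Suppose that no component has more than $c$ vertices of $\beta$. Together they have more than $2c$, so by adding them one at a time we obtain a union $U$ of components with $c<|U\cap\beta|\leq 2c$. Both sides of the separation $(U\cup S,V(G)\setminus U)$ then have more than $c$ vertices of $\beta$, a contradiction. If two components have more than $c$ vertices of $\beta$, we get the same contradiction by letting $U$ be one of them. So $M(S)$ is well defined, and the last assertion follows from its uniqueness.

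For a bridge $K$ of $C$, the separation $(N[K],V(G)\setminus K)$ has order at most $k-1$, and its second side has at least $k$ vertices of $\beta$. As $\beta$ is $(k-1)$-unbreakable, $K$ has at most $k-1$ vertices of $\beta$. Hence $M(S)$ is not included in a bridge, and so it meets $C$.
\end{enumerate}

Call a gap $A$ \emph{heavy} if $M(S_A)$ meets $A$.

\begin{enumerate}[(1),leftmargin=*,start=2]
\item \emph{Every proper bridge $K$ has a heavy gap.}

Let $S$ be the union of $N(K)$ and the sets $S_A$ for all gaps $A$ of $K$. Then $|S|\leq (k-1)+(k-1)^2\leq c$. By (1), $M(S)$ contains a vertex of $C\setminus N(K)$, and this vertex lies in some gap $A$ of $K$. Since $M(S)\subseteq M(S_A)$, the gap $A$ is heavy.
\end{enumerate}

For each proper bridge choose one heavy gap $A$, and call the path $C\setminus A^*$ the \emph{span} of the bridge. A bridge that is not proper has at most two attachments, which are adjacent if there are two; its span is its set of attachments. In both cases the span contains all the attachments, and its ends are attachments.

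\begin{enumerate}[(1),leftmargin=*,start=3]
\item \emph{For every edge $e$ of $C$ there are a subpath $B_e$ of $C$ containing $e$ and a set $S_e\subseteq C$ of size at most $k-1$ such that:
\begin{itemize}
\item $M(S_e)$ is disjoint from $B_e$;
\item every bridge whose span contains $e$ has all its attachments in $B_e\cup S_e$.
\end{itemize}}

If $e$ is in the span of no proper bridge, let both $B_e$ and $S_e$ consist of the two ends of $e$. Otherwise, among the proper bridges whose span contains $e$, take one with the longest span. Let $B_e$ be this span, let $A$ be the chosen heavy gap, and put $S_e=S_A$. The ends of $B_e$ are in $S_e$, and $B_e^*=C\setminus A$. Since $A$ is heavy, \ref{gap}(b) shows that $M(S_e)$ is disjoint from $B_e$.

Now let $K$ be any bridge whose span contains $e$. If $K$ is not proper, its attachments are the ends of $e$. If $K$ has an attachment in $B_e^*$, we apply \ref{gap}(a). In the remaining case $K$ is proper and no end of its span is in $B_e^*$. Its span contains $e$, and therefore includes $B_e$. By the choice of $B_e$ the two paths are equal, so the attachments of $K$ are in $B_e$.
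\end{enumerate}

Let $v_1,\ldots,v_\ell$ be the vertices of $C$ in order. Put $e=v_\ell v_1$ and, for $1\leq i<\ell$, put $e_i=v_iv_{i+1}$ and $M_i=M(S_e\cup S_{e_i})$. By (1) and (3), $M_i$ is disjoint from $B_e\cup S_e\cup B_{e_i}\cup S_{e_i}$.

\begin{enumerate}[(1),leftmargin=*,start=4]
\item \emph{$M_i$ meets exactly one of $\{v_1,\ldots,v_i\}$ and $\{v_{i+1},\ldots,v_\ell\}$.}

It meets at least one by (1). Suppose that it meets both, and take a shortest path between the two sets inside $M_i$. The only edges between them are $e$ and $e_i$, whose ends are not in $M_i$. So the interior of the path is nonempty and lies in a bridge $K$. The span of $K$ meets both sets, and hence contains $e$ or $e_i$. By (3), no attachment of $K$ is in $M_i$, a contradiction.
\end{enumerate}

Say that $i$ points \emph{left} if $M_i$ meets the first set in (4), and \emph{right} otherwise. Since $v_1,v_\ell\in B_e$, the index $1$ points right and the index $\ell-1$ points left. So for some $i$, the index $i$ points right and $i+1$ points left. The set $S=S_e\cup S_{e_i}\cup S_{e_{i+1}}$ has size at most $3(k-1)\leq c$, and $M(S)\subseteq M_i\cap M_{i+1}$. Thus the only vertex of $C$ that $M(S)$ can contain is $v_{i+1}$. But $v_{i+1}\in B_{e_i}$, so $M(S)$ is disjoint from $C$, contrary to (1).
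\end{proof}

\begin{proof}[Proof of \ref{structure}]
Apply \ref{decomposition} with $c=k^2$ to each component, and join the resulting trees arbitrarily into one. By \ref{large bag} and \ref{model}, no cycle has $k$ vertices in a bag of size more than $3c$.
\end{proof}

We turn to traces. Two traces with the same signature can be exchanged, so one of them is always irrelevant.

\begin{noname} \label{exchange}
Let $(D,F)$ and $(D',F')$ be zones with $D'\subseteq D$ and $F'\subseteq D\cup F$, and let $X$ be a trace in $(D,F)$. Then $X\cap(D'\cup F')$ is a trace in $(D',F')$. If $X'$ is a trace in $(D',F')$ with the same signature as $X\cap(D'\cup F')$, then
\[
\widetilde X=(X\setminus D')\cup(X'\cap D')
\]
is a trace in $(D,F)$ with the same signature as $X$.
\end{noname}

\begin{proof}
The first assertion holds because $N(D')\subseteq F'$. For the second, note that $X$ and $\widetilde X$ agree outside $D'$, and that $\widetilde X\cap(D'\cup F')=X'$.

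Replace each component of $X\cap D'$ by an edge, and do the same in $\widetilde X$. By (i) for the zone $(D',F')$, we obtain the same multigraph on $X\setminus D'$ in both cases. Hence the vertices of $X\setminus D'$ have the same degrees in $\widetilde X$ as in $X$. A cycle in $\widetilde X\cap D$ cannot lie in $D'$, so it would give a cycle in $X\cap D$. Therefore $\widetilde X$ is a trace, and it has the same skeleton as $X$.

By (ii) for $(D',F')$, a vertex outside $D'$ has a neighbor in $\widetilde X\cap D'$ if and only if it has one in $X\cap D'$. So $X$ and $\widetilde X$ agree on (ii), and $N[X]\setminus D'=N[\widetilde X]\setminus D'$.

Finally, let $\{v,w\}\in\lambda(D\setminus X)$. Take a walk from $v$ to $w$ without repeated vertices whose interior is nonempty and lies in $D\setminus X$. Each maximal stretch of this walk inside $D'$ is preceded and followed by two distinct vertices of $F'$. By (iii) for $(D',F')$, we can replace it by a stretch in $D'\setminus X'$. This shows that $\{v,w\}\in\lambda(D\setminus\widetilde X)$. The same argument applies to $\lambda(D\setminus N[X])$, because the neighbors of $D'$ are in $F'$ and $N[X]$ agrees with $N[\widetilde X]$ outside $D'$. The reverse inclusions follow by symmetry.
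\end{proof}

Take the output of \ref{decomposition} for $c=k^2$ and root it anywhere. A bag is \emph{large} if it has more than $3c$ vertices, and \emph{small} otherwise. Replace each node that has a small bag and more than two children by a path of nodes with the same bag, each of which receives one of the children. We call the result a \emph{prepared} decomposition. Its adhesion is at most $3c$, its bags are still $i$-unbreakable for $1\leq i\leq c$, and a node with a small bag has at most two children. A set of vertices is \emph{narrow} if it has at most $k+1$ vertices in every large bag.

\begin{noname} \label{table}
The following task can be carried out.
\begin{itemize}
\item \emph{\bf Input}: A connected graph $G$, a prepared decomposition, and a set $R$ of at most $2k$ vertices.
\item \emph{\bf Output}: A list of traces in the zone $(V(G)\setminus R,R)$ such that every narrow trace in this zone has the same signature as some member of the list.
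\item \emph{\bf Running time}: $f(k)\,n^{O(k)}$.
\end{itemize}
\end{noname}

\begin{proof}
For a node $t$, let $V_t$ be the union of the bags of $t$ and its descendants. Let $F_t$ consist of $R$ and the vertices that $\beta_t$ shares with the bag of the parent of $t$, if there is one. Put $D_t=V_t\setminus F_t$. Then $(D_t,F_t)$ is a zone with $|F_t|\leq 3c+2k$, and the zone of the root is $(V(G)\setminus R,R)$. For each child $s$ of $t$ we have $D_s\subseteq D_t$ and $F_s\subseteq\beta_t\cup R$. Moreover, $D_t\cup F_t$ is the disjoint union of $\beta_t\cup R$ and the sets $D_s$.

We compute a list $\mathcal L_t$ for every node $t$, children first. A \emph{candidate} at $t$ is a set
\[
X_0\cup\bigcup_{s\in I}(X_s\cap D_s),
\]
where:
\begin{itemize}
\item $X_0\subseteq\beta_t\cup R$, and $|X_0|\leq 3k+1$ if $\beta_t$ is large;
\item $I$ is a set of at most $3k+1$ children of $t$;
\item $X_s\in\mathcal L_s$ for each $s\in I$.
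\end{itemize}
Among the candidates that are traces in $(D_t,F_t)$, we keep one for each signature that occurs. These form $\mathcal L_t$, and we output the list of the root. The size of each list is bounded by a function of $k$, and the tree has at most $f(k)\,n^{O(1)}$ nodes. So there are at most $f(k)\,n^{O(k)}$ candidates in all, and each is examined in polynomial time.

Let $X$ be a narrow trace in the zone of the root. By \ref{exchange}, $X^t=X\cap(D_t\cup F_t)$ is a trace in $(D_t,F_t)$. We prove by induction that some member of $\mathcal L_t$ has the signature of $X^t$. Put $X_0=X\cap(\beta_t\cup R)$, and let $I$ be the set of children $s$ with $X\cap D_s\neq\emptyset$. If $\beta_t$ is small, then $|I|\leq 2$. If $\beta_t$ is large, then $|X_0|\leq (k+1)+2k$. In this case $|I|\leq|X_0|$, because at least two edges join $X\cap D_s$ to $X_0$ for each $s\in I$, while each vertex of $X_0$ has at most two neighbors in $X$.

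For each $s\in I$, take $X_s\in\mathcal L_s$ with the signature of $X^s$. In $X^t$, replace $X\cap D_s$ by $X_s\cap D_s$, one child at a time. A replacement does not alter the set in the zones of the other children. So \ref{exchange} applies at each step, and we end with a candidate that is a trace with the signature of $X^t$. Hence this signature occurs in $\mathcal L_t$.
\end{proof}

\section{Proof of \ref{rooted}} \label{S:4}

For distinct vertices $a$ and $b$, say that a path $P$ is \emph{closable at $(a,b)$} if:
\begin{itemize}
\item $a,b\notin P$, and the only edges between $\{a,b\}$ and $P$ join $a$ to one end of $P$ and $b$ to the other;
\item some path from $a$ to $b$ has no interior vertex in $N[P]$.
\end{itemize}
This can be tested in polynomial time, and the union of the two paths is then a cycle. The algorithm runs as follows.

\begin{enumerate}
\item Compute a prepared decomposition of $G$ by \ref{decomposition}.
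\item \label{step wide} For every large bag $\beta$, every $U\subseteq\beta$ of size $k$, and all distinct $a,b\in V(G)\setminus U$:
  \begin{enumerate}
  \item Run Algorithm \ref{table} with $R=U\cup\{a,b\}$.
  \item If some member of the list is a path that includes $U$ and is closable at $(a,b)$, extend it to a cycle. Run Algorithm \ref{large bag} on $\beta$ and this cycle, return the model, and stop.
  \end{enumerate}
\item \label{step narrow} Run Algorithm \ref{table} with $R=Y\cup Z$.
  \begin{enumerate}
  \item If some member of the list is a $(Y,Z)$-rim, return it together with its bridge that includes $Y$.
  \item Otherwise, answer that there is no $(Y,Z)$-rim.
  \end{enumerate}
\end{enumerate}

We call Algorithm \ref{table} at most $f(k)\,n^{O(k)}$ times, always with $|R|\leq 2k$, so the running time is as stated. Every pair that we return is a model. It remains to show that we do return one when $G$ has a $(Y,Z)$-rim $C$.

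\begin{itemize}[leftmargin=*]
\item Case 1: $C$ is narrow.

We may assume that Step \ref{step narrow} is reached. Let $R=Y\cup Z$ and $D=V(G)\setminus R$. Since $C$ meets $R$, it is a trace in $(D,R)$. So the list has a member $X$ with the signature of $C$. By (i), $X$ is a cycle and $X\cap R=Z$. Two vertices of $Y$ are in the same bridge of $C$ exactly when they are joined by a sequence of vertices of $Y$ in which consecutive terms are adjacent or form a pair in $\lambda(D\setminus C)$. The same holds for $X$, and $\lambda(D\setminus X)=\lambda(D\setminus C)$. Hence $X$ is a $(Y,Z)$-rim, and Step \ref{step narrow} returns a model.

\item Case 2: $C$ is not narrow.

Some large bag contains at least $k+2$ vertices of $C$. So there is a subpath of $C$ that has $k$ vertices in a large bag and misses at least two vertices of $C$. Let $P$ be a shortest subpath of $C$ with at least $k$ vertices in some large bag $\beta$, and put $U=P\cap\beta$. By minimality, $P$ has at most $k$ vertices in every large bag, and its ends are in $U$. Thus $P$ is narrow and $|U|=k$. Also $C\setminus P$ is a path with two distinct ends $a$ and $b$, and it shows that $P$ is closable at $(a,b)$.

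Let $R=U\cup\{a,b\}$ and $D=V(G)\setminus R$. Then $P$ is a trace in $(D,R)$, so the list for this choice of $R$ has a member $X$ with the signature of $P$. By (i), $X$ is a path with the same ends as $P$, and $X\cap R=U$. By (ii), neither $a$ nor $b$ has a neighbor in $X\cap D$. Finally, either $a$ and $b$ are adjacent, or the interior of $C\setminus P$ shows that $\{a,b\}$ belongs to $\lambda(D\setminus N[P])=\lambda(D\setminus N[X])$. Hence $X$ is closable at $(a,b)$, and Step \ref{step wide} returns a model.
\end{itemize}

This proves \ref{rooted}, and with it \ref{main}. \qed

\section{Conclusion}

We have shown that $W_k$ can be detected as an induced minor in time $f(k)\,n^{O(k)}$. We did not try to optimize $f$ or the constant in the exponent. The linear growth of the exponent, however, appears to be unavoidable.

\begin{noname} \label{lower}
Unless the Exponential Time Hypothesis fails, no algorithm decides in time $f(k)\,n^{o(k)}$ whether $W_k$ is an induced minor of a given graph.
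\end{noname}

\begin{proof}
Under this hypothesis, no algorithm decides in time $f(r)\,n^{o(r)}$ whether a graph partitioned into cliques $Q_1,\ldots,Q_r$ has a stable set of size $r$ \cite[Chapter 14]{book}. Take such a graph with $r\geq 2$, and read indices modulo $r$. For each $i$, add two adjacent vertices $p_i$ and $q_i$, with $p_i$ complete to $Q_i$ and $q_i$ complete to $Q_{i+1}$. Then add a vertex $w$ adjacent to everything, and put $k=3r$.

A stable set of size $r$, together with all the $p_i$ and $q_i$, forms a cycle of length $k$ that is complete to $w$. Conversely, let $(C,K)$ be a model. Then $|C|\geq 3r\geq 6$, so $w\notin C$ and $C$ has at most two vertices in any clique. In particular, it has at most two in each $Q_i\cup\{p_i\}$, which forces $q_i\in C$ for all $i$. As $Q_{i+1}\cup\{q_i\}$ is a clique, the neighbors of $q_i$ in $C$ are $p_i$ and the unique vertex of $C\cap Q_{i+1}$. The neighbors of that vertex in $C$ are $q_i$ and $p_{i+1}$. Hence the $r$ vertices of $C$ in $Q_1\cup\cdots\cup Q_r$ form a stable set.
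\end{proof}

When there is no model, the rooted question that we avoided can be answered in full. The next statement covers both a cycle through any number of given vertices and a longest cycle.

\begin{noname}
Given a graph $G$ with no induced minor $W_k$ and a set $Q\subseteq V(G)$, one can find in time $f(k)\,n^{O(k)}$ an induced cycle with as many vertices of $Q$ as possible, if $G$ has a cycle.
\end{noname}

\begin{proof}
We may assume that $G$ is connected. By \ref{large bag}, every cycle is narrow. Add the number $|X\cap D\cap Q|$ to the signature of a trace $X$. Then \ref{exchange} still holds, and the bound on the size of the lists in \ref{table} grows by a factor of $n+1$. Run Algorithm \ref{table} with $R=\{v\}$ for every vertex $v$, and return the best cycle in the lists.
\end{proof}

Our algorithm deletes all bridges but one, so it says nothing about the version in which deletions are forbidden.

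\medskip
\noindent\textbf{Open question.} For fixed $k\geq 5$, can one decide in polynomial time whether a graph can be turned into $W_k$ by edge contractions alone?

\end{document}
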